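\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ca}{{\mathfrak a}}
\newcommand{\cb}{{\mathfrak b}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{adef}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Higher-order Poincar\'e series and short closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
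\maketitle

\begin{abstract}\noindent
We construct relative Poincar\'e series of every order, determine which cusp forms they represent, and prove two spanning conjectures of Imamo\u{g}lu and O'Sullivan. The hyperbolic series of index zero on closed geodesics of length $O(\log k)$ already span the weight $k$ cusp forms of all orders. We also find the least number of geodesics that suffices.
\end{abstract}

\section{Introduction}

Fix a discrete subgroup $\G$ of $\PSL_2(\R)$ whose quotient $\G\backslash\HH$ has finite area and genus $g$. Cusps and elliptic points are allowed but not required. For $z=x+iy$ we put $d\mu z=dx\,dy/y^2$, and $\rho$ denotes hyperbolic distance. The weight $k$ is always an even integer with $k\ge4$. The usual action $(f|_k\g)(z)=f(\g z)j(\g,z)^{-k}$ is extended linearly to $\C[\G]$.

\begin{adef}
Put $S_k^0=\{0\}$. For $n\ge1$, the space $S_k^n$ of cusp forms of order $n$ consists of the holomorphic $f$ on $\HH$ that are fixed by every parabolic element, decay exponentially at every cusp, and have $f|_k(\g-1)\in S_k^{n-1}$ for all $\g\in\G$.
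\end{adef}

Thus $S_k:=S_k^1$ is the classical space. We write $d_k$ for its dimension. Forms of higher order are obtained by inserting the following functions into a Poincar\'e series.

\begin{adef}
Let $\LL^n$ be the space of $L:\G\to\C$, extended linearly to $\C[\G]$, with
$$
L\bigl((\delta_1-1)\cdots(\delta_n-1)\bigr)=0,\qquad L(\pi\g)=L(\g)
$$
for all $\delta_1,\dots,\delta_n,\g\in\G$ and all parabolic $\pi\in\G$. For a subgroup $\G_0$, let $\LL^n(\G_0)$ be the subspace of functions that are constant on each coset $\G_0\g$.
\end{adef}

A \emph{seed} for $\G_0$ is a holomorphic $\phi$ on $\HH$ with $\phi|_k\g=\phi$ for $\g\in\G_0$. Given a seed and $L\in\LL^n(\G_0)$, set
$$
P[\phi,L]:=\sum_{\g\in\G_0\backslash\G}L(\g)\,\phi|_k\g,\qquad P[\phi]:=P[\phi,1].
$$
The space $\LL^2$ is the sum of the constants and $\Hom_0(\G,\C)$, the homomorphisms vanishing on parabolic elements. For $L\in\Hom_0(\G,\C)$, Imamo\u{g}lu and O'Sullivan \cite[Theorem 2]{IO} gave a sufficient condition for $P[\phi,L]$ to converge to an element of $S_k^2$. Our first theorem extends theirs to all orders, under a weaker hypothesis, and supplies a converse. Fix a Dirichlet polygon $\F$ for $\G$ and a norm on the finite dimensional space $\LL^n$, and define, almost everywhere,
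$$
w_L(z):=\|L(\g\,\cdot)\|\quad\text{for } z\in\g\F.
$$

\begin{theorem}\label{main}
Let $\G_0$ be any subgroup of $\G$ and let $L\in\LL^n(\G_0)$.
\begin{enumerate}
\item If a seed $\phi$ for $\G_0$ satisfies
\begin{equation}\label{cond}
\int_{\G_0\backslash\HH}w_L(z)|\phi(z)|y^{k/2}\,d\mu z<\infty,
\end{equation}
then $P[\phi,L]$ converges absolutely and locally uniformly, and lies in $S_k^n$.
\item A form $f\in S_k^n$ equals $P[\phi,L]$ for some such $\phi$ if and only if, for all finite families $c_j\in\C$, $\delta_j\in\G$,
\begin{equation}\label{rel}
\sum_jc_jL(\cdot\,\delta_j^{-1})=0\quad\Longrightarrow\quad\sum_jc_jf|_k\delta_j=0.
\end{equation}
\end{enumerate}
\end{theorem}

For cocompact $\G$, condition (\ref{cond}) is also necessary for the series of absolute values to converge locally uniformly; see section \ref{conv}.

\vskip 3mm
Petersson \cite{Pe} attached seeds, indexed by an integer $m$, to each cusp $\ca$, each pair $\eta$ of hyperbolic fixed points and each $z_0\in\HH$. We recall them in section \ref{three}. Following \cite{IO}, we denote the resulting series $P[\phi,L]$ by
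$$
\Phi_{\rm Par}(z,m,\ca;L),\qquad\Phi_{\rm Hyp}(z,m,\eta;L),\qquad\Phi_{\rm Ell}(z,m,z_0;L).
$$
It is conjectured in \cite[Section 10]{IO} that the parabolic series span $S_k^n$ for every $n$, and that there are analogous results for the other two types. (The twists there are only asked to satisfy $L(\pi)=L(1)$. Ours form a subspace on which the sums over cosets are well defined, and the two spaces agree for $n\le2$.) The next theorem proves this. By the homology class of $\eta$ we mean the class of its closed geodesic in the compactification of $\G\backslash\HH$, with complex coefficients.

\begin{theorem}\label{allm}
Suppose $d_k\ge1$ and $n\ge1$.
\begin{enumerate}
\item Fix a cusp $\ca$. Let $m$ run over $d_k$ indices for which the $\Phi_{\rm Par}(z,m,\ca;1)$ are a basis of $S_k$, and let $L$ run over a basis of $\LL^n$. Then the $\Phi_{\rm Par}(z,m,\ca;L)$ are a basis of $S_k^n$. The same holds for $\Phi_{\rm Ell}(z,m,z_0;L)$ at any $z_0\in\HH$.
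\item Let $\eta$ run over a set $\mathcal E$ of hyperbolic pairs, and consider all $\Phi_{\rm Hyp}(z,m,\eta;L)$ with $m\in\Z$ and $L\in\LL^n(\G_\eta)$. If $\mathcal E=\{\eta\}$, they span $S_k^n$ exactly when $\LL^n(\G_\eta)=\LL^n$. If $g\ge2$, they span whenever $\mathcal E$ contains two pairs with independent homology classes. If $g=1$ and the classes are non-zero, they span exactly when these classes determine at least $n$ different lines.
\end{enumerate}
\end{theorem}

For groups with cusps, part (i) is close to earlier work. Diamantis and Sim \cite{DS} found the dimension of $S_k^n$ and constructed bases, and Sreekantan \cite{Sr} constructed parabolic series of all orders twisted by iterated integrals.

\vskip 3mm
A harder problem is to keep $m=0$ and vary the geodesic. Put
$$
\theta_{\eta,L}:=\Phi_{\rm Hyp}(\cdot,0,\eta;L),\qquad\theta_\eta:=\theta_{\eta,1}.
$$
Katok \cite{Ka1} proved that the $\theta_\eta$ span $S_k$. Goldman and Millson \cite{GM} showed that words of length less than $2^{k-1}$ in the generators are enough, and finite spanning sets are also studied in \cite{Kr,Ka2}. That the $\theta_{\eta,L}$ span $S_k^2/S_k^1$ is conjectured and left open in \cite[Section 9.2]{IO}. We prove it in all orders, using only short geodesics. Write $\ell(\eta)$ for the translation length of a generator $\g_\eta$ of the group $\G_\eta$ fixing both points of $\eta$. Say that a set $\mathcal E$ of pairs \emph{spans in order $n$} if the $\theta_{\eta,L}$ with $\eta\in\mathcal E$ and $L\in\LL^n(\G_\eta)$ span $S_k^n$.

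\begin{theorem}\label{short}
Let $A=2$ if $\G$ has a cusp and $A=18$ otherwise. There is a constant $C$, depending only on $\G$, such that for every $k$ the pairs with
$$
\ell(\eta)\le A\log k+C
$$
span in all orders. With $A=1$ this is false for every $\G$.
\end{theorem}

\begin{theorem}\label{few}
Suppose $d_k\ge1$.
\begin{enumerate}
\item For each $n$, the least size of a set spanning in order $n$ is $d_k$.
\item The least size of a set spanning in all orders is $d_k$ if $\G$ has a parabolic or elliptic element, and $d_k+1$ if it has neither.
\end{enumerate}
\end{theorem}

Sections \ref{ring}--\ref{crit} prove Theorems \ref{main} and \ref{allm}, and reduce the other two to questions about the periods of first-order forms over restricted families of geodesics. These questions are answered in sections \ref{per} and \ref{cusps}, and the proofs are completed in section \ref{fin}. They are related to Liv\v{s}ic's theorem, on which \cite{Ka1} rests. See \cite{GR,PS} for versions of that theorem with homological and similar restrictions, and \cite{DDMO} for a finite version with exponentially small error, which suggests a bound $O_\G(\log k)$ when $n=1$ and $\G$ is cocompact. Our proofs do not use these results.

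\section{The group ring}\label{ring}

\subsection{}
Let $\G_*$ be the normal subgroup generated by the parabolic and elliptic elements. Then $\Pi=\G/\G_*$ is the fundamental group of a closed surface of genus $g$. Let $J$ be the augmentation ideal of $\C[\Pi]$. We use the same symbol for an element of $\C[\G]$ and its image in $\C[\Pi]$, and $a\mapsto a^*$ is the linear extension of $\g\mapsto\g^{-1}$.

The group $\G$ acts unipotently on $S_k^n$, and also on $\LL^n$ by left translation. Elements of finite order therefore act trivially, as do parabolic elements by definition. Hence $S_k^n$ is a module over the finite dimensional algebra $\C[\Pi]/J^n$, and $\LL^n$ is the dual space of this algebra. For $j\le n$, the subspace of $S_k^n$ killed by $J^j$ is $S_k^j$. Compare \cite{De} and \cite[Section 3]{BD} for this point of view.

Put $U_j=J^j/J^{j+1}$ and $U=\bigoplus_{j\ge0}U_j$, so that $U_1=H_1(\Pi,\C)$. By Quillen \cite{Qu}, $U$ is the enveloping algebra of the complexified graded Lie ring of the lower central series of $\Pi$. In particular it has no zero divisors. By Labute \cite{La}, this Lie ring is torsion-free and has the standard one-relator presentation, so that
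\begin{equation}\label{U}
U=\C\langle a_1,b_1,\dots,a_g,b_g\rangle\Big/\Bigl(\sum_{r=1}^g(a_rb_r-b_ra_r)\Bigr).
\end{equation}
Also $\Pi$ is residually nilpotent \cite{Ba}. So for $\g\notin\G_*$ there is a largest $j$ with $\g-1\in J^j$. The class of $\g-1$ in $U_j$ is the \emph{leading term} $\lambda(\g)\ne0$. For $\g\in\G_*$ put $\lambda(\g)=0$.

Leading terms are invariant under conjugation, and $\g\delta-1\equiv(\g-1)+(\delta-1)$ modulo $J^{j+1}$ when $\g-1,\delta-1\in J^j$. It follows that, for integers $e\ne0$ and $r\ge1$,
\begin{equation}\label{lead}
\g^e\text{ is a product of $r$ conjugates of }\tau\quad\Longrightarrow\quad e\lambda(\g)=r\lambda(\tau).
\end{equation}

\subsection{}
We shall need right ideals of $U$ that are independent of each other.

\begin{lemma}\label{direct}
Suppose $g\ge2$. If $\lambda,\lambda'\in U_1$ are linearly independent, then $\lambda U\cap\lambda'U=0$. For every $r$ there are $\tau_0,\dots,\tau_r\in\G\setminus\G_*$ such that the sum $\lambda(\tau_0)U+\dots+\lambda(\tau_r)U$ is direct.
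\end{lemma}
\begin{proof}
Order the letters in (\ref{U}) so that $b_g$ is largest. The largest word of the relation is $b_ga_g$, which does not overlap itself. By the diamond lemma \cite{Be}, the words avoiding $b_ga_g$ are a basis of $U$. Let $V\subset U_1$ be spanned by the letters other than $b_g$. A word in these letters followed by a basis word is again a basis word, so multiplication $V^{\otimes j}\otimes U\to U$ is injective. Thus linearly independent elements of $V^{\otimes j}$ generate right ideals whose sum is direct.

The complex symplectic group preserves the relation and is transitive on the hyperplanes of $U_1$. For the first claim we may therefore assume $\lambda,\lambda'\in V$. For the second, take $j$ so large that there are $r+1$ independent Lie monomials of degree $j$ in $a_1,b_1$. They are the leading terms of the corresponding group commutators.
\end{proof}

\section{Constructing higher-order forms}

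\subsection{}\label{conv}
\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $M(z)=y^{k/2}\sum_{\g\in\G_0\backslash\G}|L(\g)(\phi|_k\g)(z)|$. For $\delta\in\G$, unfolding gives
\begin{equation}\label{unfold}
\int_{\delta^{-1}\F}M(z)\,d\mu z=\sum_{\g\in\G_0\backslash\G}|L(\g\delta)|\int_{\g\F}|\phi(z)|y^{k/2}\,d\mu z.
\end{equation}
This is finite by (\ref{cond}), since $|L(\g\delta)|\ll_\delta\|L(\g\,\cdot)\|$. So $M$ is locally integrable, and the mean value inequality for holomorphic functions gives absolute and locally uniform convergence. Rearranging the sum,
\begin{equation}\label{right}
P[\phi,L]|_ka^*=P[\phi,L(\cdot\,a)]\quad\text{for } a\in\C[\G].
\end{equation}
In particular $P[\phi,L]$ is fixed by parabolic elements.

At a cusp $\ca$ with scaling matrix $\sigma_\ca$, write $P[\phi,L]|_k\sigma_\ca=\sum_{m\in\Z}b(m)e^{2\pi imz}$. The image under $\sigma_\ca$ of the strip $0\le x\le1$, $y\ge1$ is covered by finitely many translates of $\F$. Hence
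$$
\int_1^\infty|b(m)|e^{-2\pi my}y^{k/2-2}\,dy<\infty,
$$
which forces $b(m)=0$ for $m\le0$. Finally, for $a=\delta^{-1}-1$ the function $L(\cdot\,a)$ lies in $\LL^{n-1}(\G_0)$ and its weight is $O(w_L)$. Induction on $n$, starting from $\LL^0=0$, and (\ref{right}) show that $P[\phi,L]\in S_k^n$.
\end{proof}

\noindent{\it Remarks.} If $\delta_1,\dots,\delta_s\in\G$ span $\C[\Pi]/J^n$, then $\|L(\g\,\cdot)\|\asymp\sum_j|L(\g\delta_j)|$. By (\ref{unfold}), condition (\ref{cond}) is therefore equivalent to the integrability of $M$ on every translate of $\F$. This gives the necessity claimed for cocompact groups.

For $0\ne L\in\Hom_0(\G,\C)$, the hypothesis in \cite{IO} is (\ref{cond}) with the weight $1+|\Lambda_L^+|+|\Lambda_L^-|$. Here $\Lambda_L^\pm$ are primitives of weight $2$ cusp forms, chosen so that $\Lambda=\Lambda_L^++\overline{\Lambda_L^-}$ satisfies $\Lambda(\g z)=\Lambda(z)+L(\g)$. As $\Lambda$ is bounded on $\F$, we have $w_L\asymp1+|\Lambda|$. So that hypothesis implies ours.

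\subsection{}\label{three}
\begin{lemma}\label{growth}
For $L\in\LL^n$ we have $w_L(z)\ll(1+\rho(i,z))^{n-1}$.
\end{lemma}
\begin{proof}
The $\delta\in\G$ with $\rho(\F,\delta\F)\le1$ have only finitely many images in $\Pi$. Indeed, all but finitely many of them carry a cuspidal vertex $\cb$ of $\F$ to a cuspidal vertex $\ca$, and $\ca,\cb$ determine the coset $\G_\ca\delta$. Subdividing the segment from $i$ to $z\in\g\F$, we may write $\g=\delta_1\cdots\delta_r$ in $\Pi$, with $r\ll1+\rho(i,z)$ and all $\delta_j$ in a fixed finite set. Modulo $J^n$, the expansion of $\prod_j(1+(\delta_j-1))$ has $O(r^{n-1})$ non-zero terms, each of bounded norm.
\end{proof}

Call a seed \emph{tame} if it satisfies (\ref{cond}) for all $n$ and all $L\in\LL^n(\G_0)$. Up to normalization, Petersson's seeds for $\G_\ca$, $\G_\eta$ and $\G_{z_0}$ are
$$
e^{2\pi imz}\big|_k\sigma_\ca^{-1},\qquad z^{-k/2+2\pi im/\ell(\eta)}\big|_k\sigma_\eta^{-1},\qquad\frac{(z-z_0)^{Nm-k/2}}{(z-\overline{z_0})^{Nm+k/2}},
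$$
with $m\ge1$, $m\in\Z$ and $Nm\ge k/2$ respectively. Here $\sigma_\eta$ maps $\{0,\infty\}$ to $\eta$, and $N=|\G_{z_0}|$ is allowed to be $1$. All these seeds are tame. On the standard fundamental domains (a strip, a half annulus and a sector of the disc), Lemma \ref{growth} bounds (\ref{cond}) by constant multiples of
\begin{gather*}
\int_0^\infty(1+|\log y|)^{n-1}e^{-2\pi my}y^{k/2-2}\,dy,\qquad
\int_0^\pi(1+|\log\sin t|)^{n-1}(\sin t)^{k/2-2}\,dt,\\
\int_0^1(1+|\log(1-r)|)^{n-1}(1-r^2)^{k/2-2}\,dr,
\end{gather*}
and these are finite.

In each case the inner product of $f\in S_k$ with $P[\phi]$ is a non-zero multiple of the $m$th coefficient in the corresponding expansion of $f$; see \cite{Pe} or \cite[Sections 2--4]{IO}. So for fixed $\ca$, $\eta$ or $z_0$, the untwisted series span $S_k$ as $m$ varies.

\section{A spanning criterion}\label{crit}

\subsection{}
Define $\mathcal P_j:S_k^{j+1}\to\Hom(U_j,S_k)$ by $(\mathcal P_jf)(a)=f|_ka^*$ for $a\in J^j$. Its kernel is $S_k^j$. If $L\in\LL^{j+1}(\G_0)$ and $a\in J^j$, then $L(\cdot\,a)$ is the constant $L(a)$. For tame $\phi$, (\ref{right}) therefore gives
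\begin{equation}\label{symbol}
(\mathcal P_jP[\phi,L])(a)=L(a)P[\phi].
\end{equation}

\begin{prop}\label{basis}
Let $\phi_r$, $1\le r\le d_k$, be tame seeds for subgroups $\G_r$ with $\LL^n(\G_r)=\LL^n$. If the $P[\phi_r]$ are a basis of $S_k$, then $(L_r)\mapsto\sum_rP[\phi_r,L_r]$ is an isomorphism $(\LL^n)^{d_k}\to S_k^n$. Moreover every $\mathcal P_j$ is onto.
\end{prop}
\begin{proof}
The quotient $\LL^{j+1}/\LL^j$ is dual to $U_j$. By (\ref{symbol}), the composite
$$
(\LL^{j+1}/\LL^j)^{d_k}\longrightarrow S_k^{j+1}/S_k^j\longrightarrow\Hom(U_j,S_k)
$$
is bijective for $j<n$. The second arrow is injective, so both are bijective. This proves the first claim. It also proves the second, since section \ref{three} provides suitable seeds for the trivial group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Condition (\ref{rel}) says that $f|_ka^*=0$ whenever $L(\cdot\,a)=0$. It is necessary by (\ref{right}). Assume it holds, and use Proposition \ref{basis} to write $f=\sum_rP[\psi_r,L_r]$ with tame seeds $\psi_r$ for the trivial group. If $L(\cdot\,a)=0$, then $\sum_rP[\psi_r,L_r(\cdot\,a)]=0$, and uniqueness gives $L_r(a)=0$. Thus $L_r$ vanishes on the common kernel of the functionals $L(\g\,\cdot)$, and so $L_r=L(u_r\,\cdot)$ for some $u_r\in\C[\G]$.

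Reindexing the sum gives $P[\psi_r,L(u_r\,\cdot)]=P[\psi_r|_ku_r^*,L]$. Hence $f=P[\psi,L]$, summed over all of $\G$, for the tame seed $\psi=\sum_r\psi_r|_ku_r^*$. Now $\phi=\sum_{\g\in\G_0}\psi|_k\g$ is a seed for $\G_0$. It satisfies (\ref{cond}) by unfolding, because $w_L$ is $\G_0$-invariant, and $P[\phi,L]=f$ by absolute convergence.
\end{proof}

\subsection{}
Consider any family of tame seeds $\phi_\alpha$ for cyclic groups $\G_\alpha=\langle\g_\alpha\rangle$. An \emph{obstruction of degree $j$} for this family is a non-zero linear map $u:S_k\to U_j$ with
$$
u(P[\phi_\alpha])\in\lambda(\g_\alpha)U\quad\text{for all }\alpha.
$$
There is one of degree $0$ exactly when the $P[\phi_\alpha]$ fail to span $S_k$.

\begin{prop}\label{criterion}
The series $P[\phi_\alpha,L]$ with $L\in\LL^n(\G_\alpha)$ span $S_k^n$ if and only if there is no obstruction of degree less than $n$.
\end{prop}
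\begin{proof}
Let $I_\alpha=(\g_\alpha-1)\C[\Pi]$, so that $\LL^{j+1}(\G_\alpha)$ is the annihilator of $I_\alpha+J^{j+1}$. Since $U$ has no zero divisors, the image of $I_\alpha\cap J^j$ in $U_j$ is $\lambda(\g_\alpha)U\cap U_j$. Therefore $\LL^{j+1}(\G_\alpha)$ induces on $U_j$ precisely the functionals that vanish on this subspace. The dual of $\Hom(U_j,S_k)$ is $\Hom(S_k,U_j)$, and by (\ref{symbol}) the pairing of $u$ with $\mathcal P_jP[\phi_\alpha,L]$ is $L(u(P[\phi_\alpha]))$. So the images of our series of order $j+1$ span $\Hom(U_j,S_k)$ exactly when there is no obstruction of degree $j$. Sufficiency follows by induction on $j$.

For necessity we may assume $g\ge1$, as the case $g=0$ reduces to $n=1$. Multiplying an obstruction of degree $j<n$ on the right by a non-zero element of $U_{n-1-j}$ gives one of degree $n-1$. Since $\mathcal P_{n-1}$ is onto, the series then cannot span $S_k^n$.
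\end{proof}

\begin{proof}[Proof of Theorem \ref{allm}]
Part (i) is a case of Proposition \ref{basis}, as $\G_\ca,\G_{z_0}\subseteq\G_*$. In part (ii) the untwisted series at each $\eta$ span $S_k$. Hence our series span $S_k^n$ if and only if $\bigcap_{\eta\in\mathcal E}\lambda(\g_\eta)U$ is zero in degrees less than $n$. For one pair this means $\g_\eta-1\in J^n$, or equivalently $\LL^n(\G_\eta)=\LL^n$. For $g\ge2$ apply Lemma \ref{direct}. For $g=1$ the ring $U$ is a polynomial ring in two variables, and the intersection is generated by the product of one linear form from each line.
\end{proof}

\section{Hyperbolic periods}\label{per}

\subsection{}
Put $\kappa=k/2$ and $\|f\|_\infty=\sup y^\kappa|f(z)|$. A holomorphic $f$ defines the function $F(z,v)=f(z)v^\kappa$ on the unit tangent bundle $|v|=y$. Let $I(z,w)$ be the integral of $F$, with respect to arc length, along the oriented geodesic segment from $z$ to $w$. If $f\in S_k$ then $I(\g z,\g w)=I(z,w)$ for $\g\in\G$. For hyperbolic $\g$ we then define the period $p_f(\g)=I(z,\g z)$, with $z$ on the axis of $\g$.

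If $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $Q_\g(z)=cz^2+(d-a)z-b$, the unit tangent to the axis is $\pm Q_\g(z)/\sqrt{\tr^2\g-4}$. So, for any $z\in\HH$,
\begin{equation}\label{cycle}
p_f(\g)=\pm(\tr^2\g-4)^{(1-\kappa)/2}\int_z^{\g z}f(w)Q_\g(w)^{\kappa-1}\,dw.
\end{equation}
For $1\ne\g\in\G_\eta$, both $p_f(\g)$ and $\langle f,\theta_\eta\rangle$ are non-zero multiples of the zeroth hyperbolic coefficient of $f$. Hence
\begin{equation}\label{orth}
p_f(\g)=0\iff\langle f,\theta_\eta\rangle=0.
\end{equation}
In view of (\ref{lead}), the next result lets us prescribe leading terms.

\begin{prop}\label{triple}
Let $1\ne\tau\in\G$. For every non-zero $f\in S_k$ there is a hyperbolic $\g$, which is a product of three $\G$-conjugates of $\tau$, such that
$$
|p_f(\g)|\ge\frac{\|f\|_\infty}{4\sqrt k}.
$$
If $\G$ is cocompact, $\g$ may be chosen with translation length at most $18\log k+O_{\G,\tau}(1)$.
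\end{prop}

We shall approximate a cross-ratio of $I$ by an alternating sum of four periods, much as Otal \cite{Ot} recovers the cross-ratio of a metric from the lengths of closed geodesics. An average over rotations then recovers a value of $f$.

In a disc model of $\HH$, the value of $F$ at the unit vector based at $w$ with argument $\vartheta$ is
\begin{equation}\label{disc}
h(w)(1-|w|^2)^\kappa e^{i\kappa\vartheta}
\end{equation}
for a holomorphic function $h$.

\begin{lemma}\label{lip}
For every holomorphic $f$ with $\|f\|_\infty\le1$ we have, with an absolute implied constant,
$$
|I(z,w)-I(z',w')|\ll k\bigl(\rho(z,z')+\rho(w,w')\bigr).
$$
\end{lemma}
\begin{proof}
In (\ref{disc}) we have $|h(w)|\le2$ on $|w|=k^{-1/2}$, so $|h'(0)|\le2\sqrt k$. The center of the disc is arbitrary, so the derivative of $F$ is $O(k)$ everywhere. Now move one end of a segment of length $s$ at unit speed. For motion along the segment, $I$ changes at rate at most $1$. Perpendicular motion has a Jacobi field of size $J_0(t)=\sinh t/\sinh s$, and $I$ changes at rate $O\bigl(k\int_0^s(J_0+J_0')\,dt\bigr)$. The integral is at most $2$.
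\end{proof}

\subsection{}
Normalize $f\in S_k$ by $\|f\|_\infty=1$, and use the disc model centered at a point where the supremum is attained. Thus $|h(0)|=1$. Until the end of the proof of Proposition \ref{triple}, implied constants depend only on $\G$ and $\tau$, and the parameter $R$ is larger than a constant depending only on them.

\begin{lemma}\label{conj}
For each $\xi$ on the unit circle there is a conjugate $\tau_\xi$ of $\tau$ with
$$
|\tau_\xi^{\pm1}0-\xi|\ll e^{-2R},\qquad\rho(0,\tau_\xi0)\ge4R-O(1).
$$
If $\G$ is cocompact, then also $\rho(0,\tau_\xi0)\le4R+O(1)$.
\end{lemma}
\begin{proof}
As $\G$ is non-elementary, $\tau$ has two conjugates with no common fixed point in $\HH\cup\partial\HH$. View them in one fixed disc model. By compactness, for each $z$ one of the two, say $\tau'$, has both $|\tau'z-z|$ and $|\tau'^{-1}z-z|$ bounded below. The geodesic segments $[z,\tau'^{\pm1}z]$ then meet a compact subset $K'$ of $\HH$ that is independent of $z$. Fix also a compact $K$ such that the complement of $\G K$ lies in a union of disjoint open horoballs, and is empty if $\G$ is cocompact.

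Return to our disc, and let $Z$ be the point at distance $2R$ from $0$ on the radius to $\xi$. The geodesic through $Z$ perpendicular to this radius cannot lie in one horoball, so it contains a point $W\in\delta K$ with $\delta\in\G$. Take $W=Z$ in the cocompact case. Then $\rho(0,W)\ge2R$ and $|W-\xi|\ll e^{-2R}$.

Choose $\tau'$ for $z=\delta^{-1}0$ and put $\tau_\xi=\delta\tau'\delta^{-1}$. Then $\rho(W,\tau_\xi W)\ll1$, and the radial segments $[0,\tau_\xi^{\pm1}0]$ pass within hyperbolic distance $O(1)$ of $W$. This gives the first estimate, as well as $\rho(0,\tau_\xi0)=2\rho(0,W)+O(1)$.
\end{proof}

\begin{lemma}\label{cut}
Let $\xi_1,\xi_2,\xi_3$ lie on the unit circle, at Euclidean distance at least $1$ from each other. Put $\tau_j=\tau_{\xi_j}$ and $X_j=\tanh(R/2)\xi_j$. Then $\tau_1\tau_2\tau_3$ is hyperbolic and
$$
p_f(\tau_1\tau_2\tau_3)=\sum_{j\bmod3}\bigl(I(X_{j-1},X_j)+I(X_j,\tau_jX_j)\bigr)+O(ke^{-R}).
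$$
\end{lemma}
\begin{proof}
An automorphism $\delta$ of the disc satisfies $|\delta w-\delta0|\le(1-|\delta0|^2)/|w-\delta^{-1}0|$ for $|w|\le1$. Since $1-|\tau_j0|^2\ll e^{-4R}$, we obtain
\begin{equation}\label{ping}
|w-\xi_j|\ge e^{-R}\quad\Longrightarrow\quad|\tau_j^{\pm1}w-\xi_j|\ll e^{-2R}.
\end{equation}
Let $\g_j=\tau_j\tau_{j+1}\tau_{j+2}$. By (\ref{ping}), $\g_j$ maps the boundary arc $|w-\xi_j|\le1/2$ to within $O(e^{-2R})$ of $\xi_j$, and $\g_j^{-1}$ does the same at $\xi_{j-1}$. So $\g_j$ is hyperbolic, and its axis $A_j$ runs from $\xi_{j-1}+O(e^{-2R})$ to $\xi_j+O(e^{-2R})$.

The axis has bounded Euclidean curvature and meets the circle at right angles. It therefore passes within Euclidean distance $O(e^{-2R})$ of $X_{j-1}$ and $X_j$. Thus $A_j$ contains points $Y_j'$ and $Y_j$, in this order, at hyperbolic distance $O(e^{-R})$ from $X_{j-1}$ and $X_j$ respectively.

We have $\tau_jA_{j+1}=A_j$. By (\ref{ping}) with $w=X_j$, the point $\tau_jY'_{j+1}$ of $A_j$ is within $O(e^{-2R})$ of $\xi_j$, so it comes after $Y_j$. The segment $[Y_1',\g_1Y_1']$ is therefore the concatenation of $\G$-translates of the six segments $[Y_j',Y_j]$ and $[Y_j,\tau_jY'_{j+1}]$. Apply Lemma \ref{lip} to each.
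\end{proof}

\begin{proof}[Proof of Proposition \ref{triple}]
For real $t$ and $1\le j\le5$, take $\xi_j=e^{it}e^{\pi i(j-1)/3}$, with $\tau_j$ and $X_j$ as above. Write $p_{rs}=p_f(\tau_r\tau_s\tau_5)$ and
$$
D(t)=I(X_4,X_1)+I(X_2,X_3)-I(X_2,X_1)-I(X_4,X_3).
$$
In the formula of Lemma \ref{cut} for $p_{rs}$, only $I(X_r,X_s)$ depends on both $r$ and $s$. Hence
\begin{equation}\label{cross}
p_{41}+p_{23}-p_{21}-p_{43}=D(t)+O(ke^{-R}).
\end{equation}

Let $I^\circ$ be the integral $I$ formed with $h=1$ in (\ref{disc}). The mean value property of $h$ gives
$$
\frac1{2\pi}\int_0^{2\pi}I(e^{it}X,e^{it}X')e^{-i\kappa t}\,dt=h(0)I^\circ(X,X').
$$
The complete geodesic from $\xi$ to $\xi'$ has unit tangent $v=(w-\xi)(\xi'-w)/(\xi'-\xi)$, and for $h=1$ we have $F=(2v)^\kappa$. So
$$
I^\circ(\xi,\xi')=2^\kappa\int_\xi^{\xi'}v^{\kappa-1}\,dw=\beta\Bigl(\frac{\xi'-\xi}2\Bigr)^\kappa,
$$
where, in terms of the beta function,
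$$
\beta=4^\kappa B(\kappa,\kappa)=2B(1/2,\kappa)\ge2\sqrt{\pi/\kappa}>5/\sqrt k.
$$
Also $I^\circ(X_r,X_s)=I^\circ(\xi_r,\xi_s)+O(ke^{-R})$. Indeed, Lemma \ref{lip} lets us move $X_r,X_s$ onto the complete geodesic, and the two tails contribute $O(e^{-R})$ because $|F|\le1-|w|^2$ when $h=1$.

At $t=0$ we have $\xi_1-\xi_4=2$, while the other three differences occurring in $D$ have modulus $1$. Since $\kappa\ge2$,
$$
\Bigl|\frac1{2\pi}\int_0^{2\pi}D(t)e^{-i\kappa t}\,dt\Bigr|\ge\beta(1-3\cdot2^{-\kappa})-O(ke^{-R})\ge\frac5{4\sqrt k}-O(ke^{-R}).
$$
Take $R=\frac32\log k+C_0$ with $C_0$ large. For some $t$ the left side of (\ref{cross}) then has modulus at least $1/\sqrt k$, and one of its four terms is as required. In the cocompact case, Lemma \ref{conj} bounds the translation length by $12R+O(1)=18\log k+O(1)$.
\end{proof}

\subsection{}
For Theorem \ref{few} we must treat several forms at once.

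\begin{lemma}\label{simul}
Let $1\ne\tau\in\G$, and let $f_1,\dots,f_s\in S_k$ be non-zero. Some product $\g$ of conjugates of $\tau$ is hyperbolic and has $p_{f_r}(\g)\ne0$ for every $r$.
\end{lemma}
\begin{proof}
Let $V$ be dual to the space of polynomials of degree at most $k-2$, on which $\PSL_2(\C)$ acts in weight $2-k$. The functionals $v_r(\g):q\mapsto\int_i^{\g i}f_r(z)q(z)\,dz$ are cocycles, and so define a homomorphism $\G\to V^s\rtimes\PSL_2(\C)$. Let $\Sigma$ be the semigroup generated by the conjugates of $\tau$. The Zariski closure $H$ of its image is a closed subsemigroup of a linear algebraic group, hence a group.

The projection of $H$ to $\PSL_2(\C)$ is closed, non-trivial and normalized by the Zariski dense group $\G$. It is therefore all of $\PSL_2(\C)$. The kernel is an algebraic subgroup of $V^s$, hence a linear subspace. So $H$ is connected, and thus irreducible.

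The function $(\tr^2\g-4)\,v_r(Q_\g^{\kappa-1})^2$ of $(v_1,\dots,v_s,\g)$ is regular on $H$. It is not identically zero, by (\ref{cycle}) and Proposition \ref{triple}. So the product of these $s$ functions is not identically zero on $H$. The elliptic elements of $\G$ account for only finitely many values of the non-constant function $\tr^2\g$, so the product is non-zero at some hyperbolic element of $\Sigma$.
\end{proof}

\section{Groups with cusps}\label{cusps}

\subsection{}
Parabolic elements give a better length bound. The first step below passes from hyperbolic periods to periods between cusps, as Kohnen and Zagier \cite{KZ} do for the modular group.

\begin{prop}\label{two}
Suppose $\G$ has a cusp. There are $k_0$ and finitely many pairs $(\pi,\pi')$ of parabolic elements, depending only on $\G$, with the following properties. The elements $\pi^s\pi'$, $s\ge1$, are hyperbolic with translation length at most $2\log s+O_\G(1)$. If $k\ge k_0$ and $f\in S_k$ has $p_f(\pi^s\pi')=0$ for all these pairs and all $1\le s<k/2$, then $f=0$.
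\end{prop}

The proof rests on an inequality that does not involve the weight. Let $\mathcal H\subset L^2(\R/\Z)$ be the closed span of the $e^{2\pi ilx}$ with $l\ge1$.

\begin{lemma}\label{hardy}
Let $\mathcal B\subset\R$ be finite, and let $N_b$, $b\in\mathcal B$, be bounded open intervals covering $[0,1]$. Then for $G\in\mathcal H$,
$$
\|G\|_2^2\ll\sum_{b\in\mathcal B}\int_{N_b}|G(x)-G(2b-x)|^2\,dx.
$$
\end{lemma}
\begin{proof}
Choose smooth $0\le\chi_b\le1$, compactly supported in $N_b$, with $\sum\chi_b\ge1$ on $[0,1]$. The sum on the right is at least $\|G\|_2^2-2\operatorname{Re}T(G)$, where
$$
T(G)=\sum_b\int\chi_b(x)G(x)\overline{G(2b-x)}\,dx.
$$
In the Fourier basis of $\mathcal H$, the $(l,l')$ entry of this form decays rapidly in $l+l'$. So $T$ is given by a compact operator.

Suppose the sum tends to $0$ along a sequence of unit vectors, and pass to a weak limit $G$. Compactness gives $\operatorname{Re}T(G)\ge1/2$, so $G\ne0$. Also $G(x)=G(2b-x)$ almost everywhere on $N_b$. The two sides are $L^2$ boundary values of functions holomorphic in the upper and lower half planes respectively. By Morera's theorem $G$ continues holomorphically across each $N_b$, and by periodicity across $\R$. Hence $G(x)=G(2b-x)$ for all real $x$. One side has only positive frequencies and the other only negative ones, so $G=0$, a contradiction.
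\end{proof}

\subsection{}
\begin{proof}[Proof of Proposition \ref{two}]
There is $y_0>0$ such that every $z\in\HH$ has $\operatorname{Im}\sigma_\cb^{-1}z>4y_0$ for some cusp $\cb\in\partial\HH$; see \cite[Chapter 2]{Iw}. Let $\ca$ run over a set of representatives of the cusps modulo $\G$. In treating $\ca$, conjugate so that $\ca=\infty$ and $\sigma_\ca=1$. Taking $z=x+iy_0$ shows that the intervals
$$
N_\cb=\{x\in\R:|j(\sigma_\cb^{-1},x)|<1/2\},\qquad\cb\ne\infty,
$$
cover $\R$. Each $N_\cb$ is centered at $\cb$. Select finitely many that cover $[0,1]$. For each selected $\cb$, after a translation moving $\cb$ to $0$, take
$$
\pi=\begin{pmatrix}1&1\\0&1\end{pmatrix}\in\G_\ca,\qquad\pi'=\begin{pmatrix}1&0\\t&1\end{pmatrix}\in\G_\cb\quad\text{with }t>0.
$$
These are our pairs. The trace of $\pi^s\pi'$ is $2+st$, which gives the first assertion.

Now put $\nu=k/2-1$ and suppose that the stated periods vanish. The element $\pi^s\pi'$ maps $0$ to $s$. Its quadratic form $Q_s(z)=tz^2-s(1+tz)$ satisfies $Q_s(z+s)=Q_s(-z)$. In (\ref{cycle}), let the base point tend to $0$ and take the path through $\infty$. We find
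$$
\int_0^{i\infty}f(z)\bigl(Q_s(z)^\nu-Q_s(-z)^\nu\bigr)\,dz=0\qquad(s=0,1,\dots,\nu),
$$
the case $s=0$ being trivial. The left side is a polynomial in $s$ of degree at most $\nu$, so it vanishes identically. For $1\le l\le\nu$, the coefficient of $s^l$ in the bracket is an odd polynomial in $z$ of degree less than $2\nu$, whose lowest term has degree exactly $2(\nu-l)+1$. These coefficients are thus a basis of the odd polynomials of degree less than $2\nu$, and
\begin{equation}\label{odd}
\int_0^{i\infty}f(z)z^r\,dz=0\qquad(r=1,3,\dots,2\nu-1).
\end{equation}

For any cusp $\cb$ introduce the Eichler integrals
$$
E_\cb(z)=\int_z^{\cb}f(w)(w-z)^{2\nu}\,dw,\qquad G_\cb=E_\cb|_{-2\nu}\sigma_\cb.
$$
If $f|_k\sigma_\cb=\sum_{l\ge1}b(l)e^{2\pi ilz}$, then $G_\cb$ is a non-zero constant times $\sum_{l\ge1}b(l)l^{1-k}e^{2\pi ilz}$. This converges absolutely on $\R$, because $k\ge4$ and $\sum_{l\le X}|b(l)|^2\ll X^k$ by Parseval's identity. So $G_\cb\in\mathcal H$, and $\|G_\cb\|_2$ depends only on the $\G$-class of $\cb$.

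By (\ref{odd}), for each selected $\cb$ the polynomial $E_\ca-E_\cb$ is even about $\cb$. Undoing the translation, we obtain
$$
G_\ca(x)-G_\ca(2\cb-x)=E_\cb(x)-E_\cb(2\cb-x)\qquad(x\in\R,\ x\ne\cb).
$$
On $N_\cb$ we have $|E_\cb(x)|\le2^{-2\nu}|G_\cb(\sigma_\cb^{-1}x)|$. Under $x'=\sigma_\cb^{-1}x$, Lebesgue measure on $N_\cb$ becomes a measure with density $O((1+x'^2)^{-1})$. Since $G_\cb$ is periodic,
$$
\int_{N_\cb}|E_\cb(x)|^2\,dx\ll2^{-4\nu}\|G_\cb\|_2^2.
$$
Lemma \ref{hardy} now gives $\|G_\ca\|_2\ll2^{-2\nu}\max_\cb\|G_\cb\|_2$, with an implied constant depending only on $\G$. Choose $\ca$ to attain the maximum. For large $k$ it follows that $G_\ca=0$, and so $f=0$.
\end{proof}

\section{Spanning by closed geodesics}\label{fin}

For $1\ne\tau\in\G$, let $\mathcal E(\tau)$ be the set of fixed point pairs of the hyperbolic products of conjugates of $\tau$. By Proposition \ref{triple} and (\ref{orth}), the $\theta_\eta$ with $\eta\in\mathcal E(\tau)$ span $S_k$. By (\ref{lead}), each such $\eta$ has $\lambda(\g_\eta)U=\lambda(\tau)U$.

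\begin{proof}[Proof of Theorem \ref{short}]
By Proposition \ref{criterion} we must show that the short pairs admit no obstruction $u$.

Suppose $\G$ has a cusp. For $k\ge k_0$, Proposition \ref{two} and (\ref{orth}) give pairs with $\ell(\eta)\le2\log k+C$ whose $\theta_\eta$ span $S_k$. A power of each $\g_\eta$ lies in $\G_*$, so $\lambda(\g_\eta)=0$ and $u=0$. For the finitely many $k<k_0$, use finite subsets of $\mathcal E(\tau)$ with $\tau$ parabolic, and enlarge $C$.

Suppose $\G$ is cocompact. For fixed $\tau$, the $\theta_\eta$ with $\eta\in\mathcal E(\tau)$ and $\ell(\eta)\le18\log k+C$ span $S_k$, by Proposition \ref{triple}. Hence $u(S_k)\subseteq\lambda(\tau)U$. If $\G$ has an elliptic element, taking it for $\tau$ gives $u=0$. Otherwise $g\ge2$, and we use two elements $\tau,\tau'$ with independent homology classes. Then $u(S_k)\subseteq\lambda(\tau)U\cap\lambda(\tau')U=0$ by Lemma \ref{direct}.

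Finally, spanning in any order requires the $\theta_\eta$ to span $S_k$, and $\G$-equivalent pairs give proportional $\theta_\eta$. By the prime geodesic theorem there are only $O(k/\log k)$ primitive closed geodesics of length at most $\log k+C$. As $d_k\gg k$ for large $k$, the value $A=1$ is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
Write $d=d_k$. As just noted, at least $d$ pairs are always needed. Given $n$, choose $\tau\ne1$ with $\tau-1\in J^n$. An iterated commutator will do, since $\G$ is not nilpotent. Choose $d$ pairs in $\mathcal E(\tau)$ whose $\theta_\eta$ are a basis of $S_k$. They admit no obstruction of degree less than $n$, which proves (i). If $\G_*\ne1$ we can take $\tau\in\G_*$, and the same pairs serve for every $n$.

Now let $\G_*=1$, so that $g\ge2$. Suppose $\theta_{\eta_1},\dots,\theta_{\eta_d}$ is a basis of $S_k$. The linear map sending $\theta_{\eta_1}$ to $\lambda(\g_{\eta_1})\ne0$ and the other basis elements to $0$ is an obstruction. So $d$ pairs never span in all orders.

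To find $d+1$ pairs that do, take $\tau_0,\dots,\tau_d$ from Lemma \ref{direct}. Choose $\eta_r\in\mathcal E(\tau_r)$ successively, for $1\le r\le d$, so that the $\theta_{\eta_r}$ are a basis of $S_k$. Apply Lemma \ref{simul} to $\tau_0$ and the dual basis for the Petersson product. This gives $\eta_0\in\mathcal E(\tau_0)$ with
$$
\theta_{\eta_0}=c_1\theta_{\eta_1}+\dots+c_d\theta_{\eta_d},\qquad c_1\cdots c_d\ne0.
$$
An obstruction $u$ would satisfy $u(\theta_{\eta_0})=\sum_{r\ge1}c_ru(\theta_{\eta_r})$, with $u(\theta_{\eta_r})\in\lambda(\tau_r)U$ for $0\le r\le d$. The sum of these right ideals is direct, so every $u(\theta_{\eta_r})$ vanishes and $u=0$. Hence there is no obstruction.
\end{proof}

\section{The length constant}

Theorem \ref{few} gives the exact number of geodesics required, while Theorem \ref{short} gives their length only up to an absolute factor. The infimum of the admissible $A$ lies in $[1,2]$ for groups with cusps and in $[1,18]$ for cocompact groups. We have not determined it. In particular we do not know whether, for large $k$, the geodesics of length at most $(1+\varepsilon)\log k$ span, even in order $1$.

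\end{document}
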